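\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sym}[1]{\mathrm{Sym}(#1)}
\newcommand{\alt}[1]{\mathrm{Alt}(#1)}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\Aut}{Aut}

\title[Saxl graphs with alternating socle]{On common neighbours in the Saxl graphs of the symmetric and the alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all sufficiently large $n$, any two vertices in the Saxl graph of a primitive group with socle $\alt n$ have a common neighbour. For all but finitely many groups with alternating socle, this settles the conjecture of Burness and Giudici and its extension to arbitrary base size.
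\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite permutation group. A set of points is a \df{base} for $G$ if only the identity fixes all of them, and the least number of points in a base is the \df{base size} $\mathrm b(G)$. When $\mathrm b(G)\ge 2$, the \df{Saxl graph} of $G$ has the points as vertices, two of them being adjacent if they lie in a common base of cardinality $\mathrm b(G)$. This graph was introduced by Burness and Giudici~\cite{BG} for $\mathrm b(G)=2$, and by Freedman, Huang, Lee and Rekv\'enyi~\cite{FHLR} in general. We say that $G$ has the \df{common neighbour property} if any two vertices of its Saxl graph have a common neighbour.

Work on Saxl graphs has been driven by the Burness--Giudici conjecture~\cite[Conjecture~4.5]{BG}: every primitive group of base size $2$ has the common neighbour property. The conjecture was extended to every base size in~\cite[Conjecture~1.2]{FHLR}. Recently Rizzoli and Thomas~\cite{RT} disproved both statements, with counterexamples of affine, product and twisted wreath type. They conjecture that the original statement remains true for almost simple groups and for groups of diagonal type. Among almost simple groups, the property is known, for instance, when the point stabilizers are soluble~\cite{BH,FHLR}, when the socle is $\mathrm{PSL}_2(q)$ and $\mathrm b(G)=2$~\cite{BH,CD}, and when the socle is sporadic and $\mathrm b(G)\ge3$~\cite{FHLR}. We refer to~\cite{RT} for further cases.

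Here we consider the groups with socle $\alt n$. For $n\ge7$, their primitive actions are of three kinds, according to whether a point stabilizer is primitive, intransitive or imprimitive on $\{1,\ldots,n\}$. Burness and Giudici dealt with the first kind by a probabilistic method, which applies when more than half of all pairs of points are bases. The other two kinds are the actions on subsets and on partitions into $b$ parts of cardinality $a$. The base sizes on partitions are known~\cite{James,BGL,MS}, but as far as we are aware the common neighbour property has remained open for both families. For partitions with base size $2$ the method of Burness and Giudici is not available: for fixed $a\ge3$ and $b\to\infty$, the proportion of pairs that are bases for $\sym{ab}$ is at most $e^{-(a-1)^2/2}+o(1)$, by~\cite{ONeil}. In this paper we deal with both families.

\begin{thm}\label{thm:main}
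There exists an absolute constant $n_0$ such that every primitive group with socle $\alt n$ and $n\ge n_0$ has the common neighbour property.
\end{thm}

Theorem~\ref{thm:main} is a consequence of~\cite{BG} and of the following more detailed statement.

\begin{thm}\label{thm:standard}
There exists an absolute constant $b_0$ as follows. Let $G$ be $\sym n$ or $\alt n$, with $n\ge5$. Then $G$ has the common neighbour property
\begin{enumerate}
\item\label{std:1} on the partitions into $b$ parts of cardinality $a$, when $\mathrm b(G)=2$ and $b\ge b_0$,
\item\label{std:2} on the partitions into $b$ parts of cardinality $a$, when $\mathrm b(G)\ge3$ and $n\ge 2^{16}$,
\item\label{std:3} on the $k$-subsets, whenever $1\le k<n/2$.
\end{enumerate}
\end{thm}

The constants $b_0$ and $n_0$ are effective, but we have not computed them, and we leave open the finitely many groups of smaller degree.

Call two partitions \df{orthogonal} if every part of one meets every part of the other in at most one point. This is clearly necessary for the two partitions to be a base for the symmetric group. The main step towards part~\eqref{std:1} is that it is almost always sufficient, even when we have to deal with two given partitions at once.

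\begin{thm}\label{thm:random}
Let $3\le a\le b-3$ and let $P$ and $Q$ be partitions of $\{1,\ldots,ab\}$ into $b$ parts of cardinality $a$. Then there exist partitions $R$ of the same shape orthogonal to both $P$ and $Q$. Among these, the proportion for which both $\{P,R\}$ and $\{Q,R\}$ are bases for $\sym{ab}$ tends to $1$ as $b\to\infty$, uniformly in $a$, $P$ and $Q$.
\end{thm}

In Theorem~\ref{thm:main}, two vertices cannot be replaced by three; see Remark~\ref{rem:three}.

\subsection{Notation}
Throughout, $\Omega$ is a set of cardinality $n$. An \df{$(a,b)$-partition} is a partition of $\Omega$ into $b$ parts of cardinality $a$, where $n=ab$ and $a,b\ge2$. We set $\Delta:=\mathbb Z/b\mathbb Z$.

A function $\mu:\Delta^\ell\to\mathbb Z$ is \df{$r$-regular} if, for every coordinate $i$ and every $\delta\in\Delta$, the sum of $\mu(x)$ over the words $x$ with $x_i=\delta$ equals $r$. The group $\sym\Delta^\ell$ acts on $\Delta^\ell$ coordinatewise. We write $\Aut(\mu)$ for the stabilizer of $\mu$ in this group, and we call $\mu$ \df{rigid} if $\Aut(\mu)=1$. These terms apply to subsets of $\Delta^\ell$ through their characteristic functions.

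By a \df{colouring} of a multigraph we mean an assignment of colours to its edges. It is \df{proper} if no colour occurs twice at a vertex. Automorphisms of a bipartite graph are always required to preserve each of the two sides.

\subsection{Structure of the paper}
In Section~\ref{sec:prelim} we translate the problem for partitions into a problem on colourings of a bipartite multigraph. Section~\ref{sec:bounds} contains bounds for random colourings and the proof of Theorem~\ref{thm:random}, and in Section~\ref{sec:two} we complete the case of base size $2$. In Section~\ref{sec:constr} we construct the colourings needed for larger base sizes, and we apply them in Section~\ref{sec:three}. Section~\ref{sec:subsets} deals with subsets and ends with the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We describe sequences of partitions by words, as in~\cite[Section~2]{MS}; for two partitions this is the bipartite multigraph used in~\cite{James}. Let $P_1,\ldots,P_\ell$ be $(a,b)$-partitions, and label the parts of each of them by $\Delta$. The labels of the parts containing a given point form a word in $\Delta^\ell$. Let $\mu(x)$ be the number of points with word $x$. We call the $a$-regular function $\mu$ the \df{table} of $P_1,\ldots,P_\ell$. Every non-negative $a$-regular function is a table.

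\begin{rem}\label{rem:table}
The subgroup of $\sym\Omega$ fixing each of $P_1,\ldots,P_\ell$ maps onto $\Aut(\mu)$, with kernel $\prod_x\sym{\mu(x)}$. This has two consequences.
\begin{enumerate}
\item The partitions form a base for $\sym\Omega$ if and only if $\mu$ is rigid and takes only the values $0$ and $1$.
\item Suppose that $\mu$ takes a value greater than $1$, so that the subgroup contains a transposition. Then the partitions form a base for $\alt\Omega$ if and only if the subgroup has order $2$. This means that $\mu$ is rigid, takes the value $2$ exactly once, and is at most $1$ elsewhere.
\end{enumerate}
\end{rem}

\begin{rem}\label{rem:orbit}
Sequences with the same table lie in the same $\sym\Omega$-orbit. Moreover, as $\alt\Omega$ is normal in $\sym\Omega$, the group $\sym\Omega$ acts by automorphisms on the Saxl graphs of both groups.
\end{rem}

Now let $P$ and $Q$ be $(a,b)$-partitions. We let $\Gamma=\Gamma(P,Q)$ be the bipartite multigraph whose sides are disjoint copies of $P$ and $Q$ and whose edge set is $\Omega$, each point joining the two parts that contain it. It is $a$-regular, with $b$ vertices on each side. A third $(a,b)$-partition $R$, with labelled parts, is a colouring of $\Gamma$ by $\Delta$ in which each colour is used $a$ times. This colouring is proper exactly when $R$ is orthogonal to both $P$ and $Q$.

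Suppose that neither of the colours $c$ and $c'$ occurs twice at a vertex. The edges with these colours then form vertex-disjoint even cycles and paths; we call the latter the \df{$(c,c')$-paths}. To \df{flip} such a path is to interchange $c$ and $c'$ along it. A path of even length has both ends on the same side and its end edges have different colours. A path of odd length has one end on each side and its end edges have the same colour.

The next lemma is classical; see de Werra~\cite{dW} and Folkman and Fulkerson~\cite{FF}. We include the short proof.

\begin{lem}\label{lem:colour}
Let $\Gamma$ be a bipartite multigraph.
\begin{enumerate}
\item\label{col:1} For every $k\ge1$, there is a colouring with $k$ colours in which the numbers of edges of any two colours differ by at most $1$, both in $\Gamma$ and at each vertex.
\item\label{col:2} Suppose that $\Gamma$ is $a$-regular with $b$ vertices on each side. If $m_1,\ldots,m_k\in\{0,\ldots,b\}$ have sum $ab$, then there is a proper colouring in which colour $i$ is used exactly $m_i$ times.
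\end{enumerate}
\end{lem}

\begin{proof}
If a proper colouring uses $c$ more often than $c'$, then some $(c,c')$-path has more edges of colour $c$ than of colour $c'$. Flipping it moves one unit from the count of $c$ to the count of $c'$.

For~\eqref{col:1}, split each vertex into vertices of degree $k$ and at most one vertex of smaller degree. By K\"onig's theorem the new multigraph has a proper colouring with $k$ colours. Flip paths until the counts differ by at most $1$, and then undo the splitting.

For~\eqref{col:2}, assume $m_1\ge\cdots\ge m_k$ and note that $k\ge a$. Start from a proper colouring with the colours $1,\ldots,a$, and let $s_i$ be the current count of colour $i$. We maintain the inequalities $s_i\ge m_i$ for $i\le a$ and $s_j\le m_j$ for $j>a$. Unless all of them are equalities, there are $i\le a<j$ with $s_i>m_i\ge m_j>s_j$, and we move one unit from $i$ to $j$.
\end{proof}

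We also need some information on base sizes. The following is part of their determination by Morris and Spiga, which incorporates the results of~\cite{James,BGL}.

\begin{thm}[{\cite[Theorems~1.1 and~1.2]{MS}}]\label{thm:MS}
Let $G$ be $\sym{ab}$ or $\alt{ab}$ acting on $(a,b)$-partitions, with $(a,b)\ne(2,2)$, and let $\ell:=\mathrm b(G)$.
\begin{enumerate}
\item\label{MS:1} If $\ell=2$, then either $3\le a\le b-3$, or $G=\alt{ab}$ and $b=a+2$.
\item\label{MS:2} We have $a\le b^{\ell-1}-1$. If $a=b^{\ell-1}-1$, or if $b=2$ and $a=2^{\ell-1}-2$, then $G=\alt{ab}$.
\item\label{MS:3} Let $G=\sym{ab}$ and $a\le4$. Then $\ell\le5$. If moreover $b\ge8$, then $\ell=3$ for $a=2$, and $\ell=2$ for $a\in\{3,4\}$.
\end{enumerate}
\end{thm}

\section{Bounds}\label{sec:bounds}

In this section $3\le a\le b-3$, and $d:=\min\{a,b-a\}$, so that $3\le d\le b/2$. Fix $(a,b)$-partitions $P$ and $Q$. By Lemma~\ref{lem:colour}, $\Gamma(P,Q)$ has proper colourings by $\Delta$ that use each colour $a$ times. We choose one of them uniformly at random, and we let $R$ be its partition into colour classes.

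For $c\in\Delta$, let $Z(c)$ be the set of vertices in $Q$ at which $c$ is present if $d=a$, and at which $c$ is absent if $d<a$. Then
$$Z:=\{(q,c)\in Q\times\Delta: q\in Z(c)\}$$
is the edge set of a simple $d$-regular bipartite graph. By Remark~\ref{rem:table}, $\{Q,R\}$ is a base for $\sym\Omega$ if and only if $\Aut(Z)=1$. The distribution of $Z$ depends on $\Gamma$, and we have no exact description of it. All that we use is the following bound.

\begin{lem}\label{lem:spread}
Let $C$ and $U$ be disjoint subsets of $\Delta$ with $U\neq\emptyset$, let $F\subseteq Q\times C$, and let $E$ be an event determined by the sets $Z(c)$ with $c\notin C\cup U$. Then
$$\Pr(E\text{ and }F\subseteq Z)\le\left(\frac d{|U|}\right)^{|F|}\Pr(E).$$
\end{lem}

\begin{proof}
We use induction on $|F|$, the case $F=\emptyset$ being clear. Let $(q,c)\in F$, and let $E'$ be the event that $E$ holds and $F\setminus\{(q,c)\}\subseteq Z$. We claim that, for every $c'\in U$,
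\begin{equation}\label{eq:switch}
\Pr\big(E'\text{ and }q\in Z(c)\big)\le\Pr\big(E'\text{ and }q\in Z(c')\big).
\end{equation}
As $q$ lies in only $d$ of the sets $Z(c')$, summing~\eqref{eq:switch} over $U$ gives $|U|\Pr(E'\text{ and }q\in Z(c))\le d\Pr(E')$, which completes the induction.

To prove the claim, fix the set of edges coloured $c$ or $c'$, and fix the colours of all other edges. Among the colourings with these data that satisfy $E'$, let $\mathcal A$ consist of those with $q\in Z(c)\setminus Z(c')$, and $\mathcal A'$ of those with $q\in Z(c')\setminus Z(c)$. It suffices to show that $|\mathcal A|\le|\mathcal A'|$. We may assume that $\mathcal A\ne\emptyset$, so that $q$ is an end of a $(c,c')$-path.

Suppose that this path has even length, and let $q'\in Q$ be its other end. In a colouring from $\mathcal A$, flipping the path replaces $q$ by $q'$ in $Z(c)$, and $q'$ by $q$ in $Z(c')$. It changes neither the rest of $Z$ nor the number of edges of any colour. In particular $E'$ still holds, and we have an injection from $\mathcal A$ to $\mathcal A'$.

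Suppose that the path has odd length. Since $c$ and $c'$ are used equally often, there is an even number $2t$ of $(c,c')$-paths of odd length. Of their ends in $Q$, exactly $t$ lie in $Z(c)$ and the other $t$ lie in $Z(c')$. In a colouring from $\mathcal A$, flip the path ending at $q$ together with any one of the $t$ odd paths ending in $Z(c')$. The effect on $Z$ is as in the previous paragraph, and each colour is still used $a$ times. Thus each member of $\mathcal A$ gives $t$ members of $\mathcal A'$, and each member of $\mathcal A'$ arises at most $t$ times.
\end{proof}

For uniformly random regular graphs, asymmetry is proved by counting possible automorphisms; see~\cite{MW,KSV}. The next two lemmas show that Lemma~\ref{lem:spread} is enough for a count of this kind. All their estimates are uniform in $a$, $P$ and $Q$.

\begin{lem}\label{lem:sparse}
If $d\le b^{2/3}$, then $\Pr(\Aut(Z)\ne1)\to0$ as $b\to\infty$.
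\end{lem}

\begin{proof}
Let $b$ be large and set $x:=b/d\ge b^{1/3}$. If $\Aut(Z)\neq1$, then $Z$ has an automorphism $g$ of prime order $r$. Let $s$ be the number of vertices moved by $g$, and let $F$ be the set of edges of $Z$ incident with a moved vertex. Suppose that $i$ edges of $F$ have both ends moved and $j$ have exactly one end moved. Then
$$2i+j=ds.$$
We bound the expected number of pairs $(g,F)$ with given $r$, $s$ and $i$. Set $y:=\max\{1,s/d\}$, so that $1\le y\le 2x$ and $y\le s$.

The number of choices for $g$ is at most
$$\frac{(2b)^s}{r^{s/r}(s/r)!}\le(2e)^sb^ss^{-s/r}\le(4e)^{ds}x^sy^{-s/r}.$$
Given $g$, the set $F$ is a union of $\langle g\rangle$-orbits of length $r$. At most $s^2$ pairs in $Q\times\Delta$ have both ends moved, and at most $sb$ have one end moved. We use $\binom Mt\le(eM/t)^t\le e^M$ for $0\le t\le M$, where the middle term is read as $1$ for $t=0$. The number of choices for $F$ is then at most
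$$\left(\frac{es^2}{i}\right)^{i/r}\left(\frac{esb}{j}\right)^{j/r}\le y^{i/r}x^{j/r}\left(\frac{eds}{i}\right)^{i/r}\left(\frac{eds}{j}\right)^{j/r}\le e^{ds}y^{i/r}x^{j/2}.$$
Given $F$, let $U$ consist of the $\lfloor b/12\rfloor\ge b/13$ colours incident with the fewest edges of $F$. At least $11(i+j)/12$ edges of $F$ avoid $U$. Applying Lemma~\ref{lem:spread} to these edges, and using $x\ge13$, we get
$$\Pr(F\subseteq Z)\le(13/x)^{11(i+j)/12}\le13^{ds}x^{-11(i+j)/12}.$$

Now $y^{(i-s)/r}\le(2x)^{\max\{0,i-s\}/2}$. Hence the product of the three bounds is at most $\kappa^{ds}x^{f(i)}$, where $\kappa$ is an absolute constant and
$$f(i):=s+\frac{\max\{0,i-s\}}2+\frac j2-\frac{11(i+j)}{12}=s+\frac{\max\{0,i-s\}}2-\frac i{12}-\frac{5ds}{12}.$$
The function $f$ is convex on $[0,ds/2]$. As $d\ge3$, we have
$$f(0)=s-\frac{5ds}{12}\le-\frac{ds}{12}\qquad\text{and}\qquad f(ds/2)=\frac s2-\frac{5ds}{24}\le-\frac{ds}{24}.$$
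For each $s$ there are at most $s(ds+1)\le4^{ds}$ choices for $(r,i)$. Therefore
$$\Pr(\Aut(Z)\ne1)\le\sum_{s\ge2}\big(4\kappa x^{-1/24}\big)^{ds},$$
and this tends to $0$.
\end{proof}

\begin{lem}\label{lem:dense}
If $d>b^{2/3}$, then $\Pr(\Aut(Z)\ne1)\to0$ as $b\to\infty$.
\end{lem}

\begin{proof}
Let $b$ be large. We first show that the following hold with probability tending to $1$:
\begin{itemize}
\item[(i)] the sets $Z(c)$ are pairwise distinct;
\item[(ii)] any two distinct vertices of $Q$ have fewer than $0.9d$ common neighbours in $Z$.
\end{itemize}
For $c\ne c'$, we condition on $Z(c')$ and apply Lemma~\ref{lem:spread} with $C=\{c\}$ and $U=\Delta\setminus\{c,c'\}$. This gives $\Pr(Z(c)=Z(c'))\le(d/(b-2))^d\le(2/3)^d$, so (i) fails with probability at most $b^2(2/3)^d$.

Let $t:=\lceil\sqrt b\,\rceil$, and note that $t=o(d)$. By Lemma~\ref{lem:spread}, the expected number of $t$-sets of common neighbours of two given vertices of $Q$ is at most $\binom bt(d/(b-t))^{2t}$. By Markov's inequality and $d\le b/2$, the two vertices have at least $0.9d$ common neighbours with probability at most
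$$\binom bt\binom{\lceil0.9d\rceil}{t}^{-1}\left(\frac d{b-t}\right)^{2t}\le\left(\frac{bd^2}{(0.9d-t)(b-t)^2}\right)^t\le0.6^{\,t}.$$
So (ii) fails with probability at most $b^2\,0.6^{\,t}$.

Suppose that (i) and (ii) hold, and that $(\tau,\sigma)\in\sym Q\times\sym\Delta$ is a non-identity automorphism of $Z$. By (i), $\tau$ moves some vertex $q$. Then $\sigma$ moves every neighbour of $q$ that is not a neighbour of $q^\tau$. By (ii), $\sigma$ moves at least $d/10$ colours.

Now fix any $(\tau,\sigma)$ such that $\sigma$ moves at least $d/10$ colours. Taking alternate elements from the cycles of $\sigma$, we find a set $B$ of $\lceil d/30\rceil$ colours disjoint from $C:=B^\sigma$. Let $U:=\Delta\setminus(B\cup C)$, so that $|U|\ge3b/4$. Condition on the sets $Z(c)$ with $c\in B$. If $(\tau,\sigma)$ is an automorphism, then $Z(c^\sigma)=Z(c)^\tau$ for all $c\in B$, and so $Z$ contains $d|B|$ prescribed elements of $Q\times C$. By Lemma~\ref{lem:spread}, this has probability at most $(2/3)^{d^2/30}$. Since $d^2>b^{4/3}$, we have $(b!)^2(2/3)^{d^2/30}\to0$, and the lemma follows.
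\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:random}$]
Each $(a,b)$-partition orthogonal to $P$ and $Q$ arises from exactly $b!$ of our colourings. Hence such partitions exist and $R$ is uniformly distributed among them. By Lemmas~\ref{lem:sparse} and~\ref{lem:dense}, the probability that $\{Q,R\}$ is not a base tends to $0$. By symmetry, the same holds for $\{P,R\}$.
\end{proof}

\section{Common neighbours when $\mathrm b(G)=2$}\label{sec:two}

In view of Theorem~\ref{thm:MS}~\eqref{MS:1}, it remains to consider the alternating group with $b=a+2$. Here we use colourings that are not quite proper. We assume $b=a+2\ge68$ and we fix $(a,b)$-partitions $P$ and $Q$.

A colouring of $\Gamma=\Gamma(P,Q)$ by $\Delta$ is \df{admissible} if each colour is used $a$ times, the colour $0$ occurs exactly twice at one vertex of $P$ and at one vertex of $Q$, and there is no other repetition of a colour at a vertex. Admissible colourings exist. Indeed, take a perfect matching of $\Gamma$, add one further edge $\omega$, and delete three edges of the matching that have no end in common with $\omega$. Give the colour $0$ to the resulting $a$ edges, and apply Lemma~\ref{lem:colour}~\eqref{col:1} with $b-1>a$ colours to the other $a(b-1)$ edges.

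Given an admissible colouring, let $D_Q$ be the bipartite graph with sides $Q$ and $\Delta$ in which each $q$ is joined to the colours absent at $q$. Define $D_P$ similarly, and let $D$ be either of these graphs. Then $D$ has $2b+1$ edges. It has two vertices of degree $3$, namely the colour $0$ and the vertex $u$ at which $0$ is repeated, and these are not adjacent. All other vertices have degree $2$. So $u$ and $0$ lie in the same component, and every other component is a cycle. The component of $u$ is either
\begin{itemize}
\item a \df{theta}, formed by three internally disjoint paths from $u$ to $0$; or
\item a \df{dumbbell}, formed by a cycle through $u$, a cycle through $0$, and a path from $u$ to $0$ joining them.
\end{itemize}
Each of these paths and cycles contains a non-zero colour. We say that $D$ is \df{good} if it is connected and is a theta whose three paths have different lengths. A good graph has no non-identity automorphism, because $u$ and $0$ are on different sides.

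Let $c$ and $c'$ be distinct non-zero colours with no common neighbour in $D$. A \df{$(c,c')$-switch} of $D$ replaces two edges $vc$ and $v'c'$ with $vc'$ and $v'c$. There are four such switches. Each of them cuts $D$ open at $c$ and at $c'$, and joins each of the two loose ends at $c$ to one of the two loose ends at $c'$.

\begin{rem}\label{rem:switch}
The following effects of a switch can be read off from this description.
\begin{enumerate}
\item\label{sw:1} If $c$ and $c'$ lie in different components, then every switch merges these components, since one of them is a cycle.
\item\label{sw:2} If $c$ and $c'$ lie on the same path of a theta, then some switch reverses the segment between them and preserves the three lengths.
\item\label{sw:3} Let a theta have paths of lengths $L_1,L_2,L_3$. Let $c$ and $c'$ lie on the first and the second path, at distances $i$ and $j$ from $u$ along them. Then two switches give a theta with lengths $L_1-i+j$, $L_2+i-j$, $L_3$, and the other two give a dumbbell.
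\item\label{sw:4} In a dumbbell, let $c$ lie on the cycle through $u$, and let $c'$ lie on the joining path at distance $j$ from $u$. Then every switch gives a dumbbell with a cycle of length greater than $j$.
\item\label{sw:5} Let a dumbbell have cycles of lengths $L_1,L_2$ and a joining path of length $L_3$. Orient the cycles, and let $c$ and $c'$ lie on the first and the second cycle, $i$ and $j$ steps after the vertex of degree $3$. Then every switch gives a theta with lengths $h+j$, $L_1+L_2-h-j$, $L_3$, for some $h\in\{i,L_1-i\}$.
\end{enumerate}
For fixed $c$, the three new lengths fail to be distinct for at most three values of $j$ in~\eqref{sw:3}, and for at most six values of $j$ in~\eqref{sw:5}.
\end{rem}

\begin{lem}\label{lem:available}
Consider an admissible colouring and a non-zero colour $c$. For all but at most nine of the other non-zero colours $c'$, there is an admissible colouring whose graph $D_Q'$ arises from $D_Q$ by a $(c,c')$-switch, and whose graph $D_P'$ is good if $D_P$ is good.
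\end{lem}

\begin{proof}
We discard the colours $c'$ having a common neighbour with $c$ in $D_Q$; there are at most three. If $D_P$ is good, we also discard the colours $c'$ on the two paths of $D_P$ not containing $c$ for which the lengths in Remark~\ref{rem:switch}~\eqref{sw:3} are not distinct; there are at most six.

Let $c'$ be one of the remaining colours. Exactly four vertices of $Q$ are ends of $(c,c')$-paths in $\Gamma$: two at which $c$ is absent and two at which $c'$ is absent. If a $(c,c')$-path joins two of them, then it has even length. Flipping it gives an admissible colouring, performs a switch on $D_Q$, and leaves $D_P$ unchanged.

Otherwise, the four paths have odd length and end at four distinct vertices of $P$. The same colour is absent at the two ends of each path. Hence these four vertices are the neighbours of $c$ and of $c'$ in $D_P$, and in particular $c$ and $c'$ have no common neighbour in $D_P$. Flip one path at whose ends $c$ is absent and one at whose ends $c'$ is absent. This gives an admissible colouring and performs a switch on both $D_P$ and $D_Q$. The four ways of choosing the two paths realise all four switches of $D_P$. If $D_P$ is good, then one of them keeps it good, by Remark~\ref{rem:switch}~\eqref{sw:2} and~\eqref{sw:3}.
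\end{proof}

\begin{lem}\label{lem:theta}
There is an admissible colouring for which both $D_P$ and $D_Q$ are good.
\end{lem}

\begin{proof}
We show that repeated use of Lemma~\ref{lem:available} makes $D_Q$ good, starting from any admissible colouring. This suffices: we first make $D_P$ good by the same procedure with $P$ and $Q$ interchanged, and it then stays good while we treat $D_Q$. We have no control over which switch of $D_Q$ the lemma provides, so each step below allows for all four.

\smallskip\noindent\textsc{Step 1.} Suppose that $D_Q$ is disconnected. Take $c$ in a component containing at most $b/2$ colours. More than nine non-zero colours lie outside this component, so we can reduce the number of components by Remark~\ref{rem:switch}~\eqref{sw:1}. Thus we may assume that $D_Q$ is connected.

\smallskip\noindent\textsc{Step 2.} Suppose that $D_Q$ is a theta. A longest of its three paths contains at least $(b-1)/3>9+3$ non-zero colours. Take $c$ on another path. By Remark~\ref{rem:switch}~\eqref{sw:3}, we can choose $c'$ on the longest path so that the result is either good or a dumbbell. Thus we may assume that $D_Q$ is a dumbbell.

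\smallskip\noindent\textsc{Step 3.} Suppose that both cycles have length less than $b/2$. The joining path then has length greater than $b+1$, and it contains at least $b/4-1>9$ non-zero colours at distance at least $b/2$ from $u$. By Remark~\ref{rem:switch}~\eqref{sw:4}, we can pass to a dumbbell with a cycle of length at least $b/2$.

\smallskip\noindent\textsc{Step 4.} A cycle of length at least $b/2$ contains at least $b/4-1>9+6$ non-zero colours. Take $c$ on the other cycle. By Remark~\ref{rem:switch}~\eqref{sw:5}, we can choose $c'$ on the long cycle so that the result is good.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:standard}$ part~$\eqref{std:1}$]
Let $P$ and $Q$ be $(a,b)$-partitions. If $3\le a\le b-3$ and $b$ is large, then Theorem~\ref{thm:random} provides $R$ such that $\{P,R\}$ and $\{Q,R\}$ are bases for $\sym\Omega$, and hence for $G$. Otherwise, $G=\alt\Omega$ and $b=a+2$, by Theorem~\ref{thm:MS}~\eqref{MS:1}. For $b\ge68$, let $R$ be the partition into colour classes given by Lemma~\ref{lem:theta}. The table of $Q,R$ takes the value $2$ once and is at most $1$ elsewhere. It is rigid, because it vanishes exactly on the edges of $D_Q$. By Remark~\ref{rem:table}, $\{Q,R\}$ is a base for $G$, and similarly so is $\{P,R\}$.
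\end{proof}

\begin{rem}\label{rem:three}
Let $a$ be even and large, and let $a+3\le b<3a/2$, so that $\sym{ab}$ has base size $2$ on $(a,b)$-partitions. Take disjoint sets $A,B,C$ of cardinality $a/2$, and three $(a,b)$-partitions having $A\cup B$, $B\cup C$ and $A\cup C$, respectively, as a part. A common neighbour would have to place the $3a/2>b$ points of $A\cup B\cup C$ in different parts. So there are infinitely many of these Saxl graphs in which some three vertices have no common neighbour.
\end{rem}

\section{Base constructions when $\mathrm b(G)\ge3$}\label{sec:constr}

In this section $k\ge2$ is an integer and $d:=\min\{a,b^k-a\}$. We assume
\begin{equation}\label{eq:hyp}
d\ge2,\qquad(d,b)\ne(2,2),\qquad b^{k+1}\ge2^{16}.
\end{equation}
Given $(a,b)$-partitions $P$ and $Q$, our aim is to find $k$ partitions that complete each of $P$ and $Q$ to a base for $\sym\Omega$.

We consider proper colourings of $\Gamma(P,Q)$ with colour set $\Delta^k$. For a vertex $v$, let $N(v)$ be the set of colours present at $v$ if $d=a$, and absent at $v$ if $d<a$. Thus $|N(v)|=d$. (This passage to the complement is the device of~\cite[Lemma~5.1]{MS}.) The \df{weight} $w(c)$ of a colour $c$ is the number of $p\in P$ with $c\in N(p)$. The colour $c$ is used $w(c)$ times if $d=a$, and $b-w(c)$ times if $d<a$. In particular, $Q$ gives the same weights as $P$.

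\begin{rem}\label{rem:weight}
If $w$ is $d$-regular, then the $k$ coordinates of the colouring define $(a,b)$-partitions $R_1,\ldots,R_k$. As the colouring is proper, the table of $P,R_1,\ldots,R_k$ takes only the values $0$ and $1$. Its automorphisms are the pairs $(\tau,\sigma)\in\sym P\times\sym\Delta^k$ with $N(p)^\sigma=N(p^\tau)$ for all $p\in P$. Every such $\sigma$ lies in $\Aut(w)$. The same holds for $Q$.
\end{rem}

\begin{lem}\label{lem:realise}
Let $w:\Delta^k\to\{0,\ldots,b\}$ be a $d$-regular function taking the value $1$ at least $b$ times. Then there is a proper colouring with weights $w$ such that $N(v)\ne N(v')$ for any two distinct vertices $v,v'$ on the same side.
\end{lem}

\begin{proof}
Let $T$ be a set of $b$ colours on which $w$ equals $1$. If $d=a$, colour a perfect matching of $\Gamma$ bijectively with $T$. If $d<a$, then $a>b^k/2\ge b$. In this case take a union of $b-1$ disjoint perfect matchings and, by Lemma~\ref{lem:colour}~\eqref{col:2}, colour it properly using each colour of $T$ exactly $b-1$ times.

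In both cases the remaining edges form a regular bipartite multigraph. By Lemma~\ref{lem:colour}~\eqref{col:2}, it has a proper colouring using each colour outside $T$ the required number of times. Every set $N(v)$ now contains exactly one colour of $T$. As these colours have weight $1$, distinct vertices on the same side have distinct sets $N(v)$.
\end{proof}

\begin{lem}\label{lem:weight}
If $(d,k)\ne(2,2)$, then there is a rigid $d$-regular function $w:\Delta^k\to\{0,\ldots,b\}$ taking the value $1$ at least $b$ times.
\end{lem}

\begin{proof}
Let $r:=2$ if $d=2$, and otherwise let $r\in\{3,4\}$ have the same parity as $d$. Then $d-r$ is even and non-negative. By~\eqref{eq:hyp}, $(r,b)\neq(2,2)$, and $b\ge8$ or $k\ge5$. So, by Theorem~\ref{thm:MS}~\eqref{MS:3}, the base size of $\sym{rb}$ on $(r,b)$-partitions is at most $k$. Repeating a partition if necessary, we obtain from Remark~\ref{rem:table} a rigid $r$-regular subset $S$ of $\Delta^k$. It has $rb$ elements.

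We claim that $\Delta^k\setminus S$ contains at least $\frac34b^{k-1}$ pairwise disjoint $1$-regular subsets. If $k=2$, then $\Delta^2\setminus S$ is a regular bipartite graph and splits into $b-r$ perfect matchings; here $b\ge16$ by~\eqref{eq:hyp}, so $b-r\ge3b/4$. If $k\ge3$, then the $b^{k-1}$ cosets of $\langle(1,\ldots,1)\rangle$ are $1$-regular, and at most $4b$ of them meet $S$. Here $(b^{k-2})^4\ge b^{k+1}\ge2^{16}$, so $4b\le b^{k-1}/4$. This proves the claim.

On each of these subsets we let $w$ take a constant even value between $0$ and $2\lfloor b/2\rfloor$. Since $2\lfloor b/2\rfloor\ge2b/3$ and
$$\frac34b^{k-1}\cdot\frac{2b}3=\frac{b^k}2\ge d,$$
the constants can be chosen with sum $d-r$. Let $w$ be $1$ on $S$ and $0$ on all remaining words. Then $w$ is $d$-regular, and it is rigid because $w^{-1}(1)=S$.
\end{proof}

\begin{cor}\label{cor:complete}
Assume~\eqref{eq:hyp}. For any $(a,b)$-partitions $P$ and $Q$, there are $(a,b)$-partitions $R_1,\ldots,R_k$ such that both $\{P,R_1,\ldots,R_k\}$ and $\{Q,R_1,\ldots,R_k\}$ are bases for $\sym\Omega$.
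\end{cor}

\begin{proof}
\textsc{Case $(d,k)\ne(2,2)$.} Apply Lemma~\ref{lem:realise} to the function in Lemma~\ref{lem:weight}, and let $(\tau,\sigma)$ be as in Remark~\ref{rem:weight}. Then $\sigma=1$ because $w$ is rigid, and hence $\tau=1$ because the sets $N(p)$ are distinct. The same holds for $Q$.

\smallskip\noindent\textsc{Case $(d,k)=(2,2)$.} Here $b\ge16$. Apply Lemma~\ref{lem:realise} to the characteristic function of
$$S:=\{(x,x):x\in\Delta\}\cup\{(x,x+1):x\in\Delta\}.$$
This is the edge set of a cycle of length $2b$, so $\Aut(S)$ has order $2b$ and acts regularly on $S$. The sets $N(p)$ with $p\in P$ form a partition $M_P$ of $S$ into pairs, and $Q$ gives a second such partition $M_Q$. By Remark~\ref{rem:weight}, it suffices to arrange that neither of them is preserved by a non-identity element of $\Aut(S)$.

Apply a uniformly random permutation to the colours in $S$. This does not change the weights, and it makes each of $M_P$ and $M_Q$ a uniformly random pairing. Let $1\ne\sigma\in\Aut(S)$. Suppose that some pairs of $M_P$ have been revealed, leaving $m$ elements unpaired, among them $c$ and $c^\sigma$. Reveal the partners of these two elements. If $\sigma$ preserves $M_P$, then either the partner $c'$ of $c$ is $c^\sigma$, or the partner of $c^\sigma$ is $(c')^\sigma$. This has probability at most $1/(m-1)+1/(m-3)$. We can make this test twice in succession with $m\ge2b-4$, so $\sigma$ preserves $M_P$ with probability at most $4/(2b-7)^2$. Summing over $\sigma$ and over the two pairings, the probability of failure is at most $16b/(2b-7)^2<1$.
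\end{proof}

\section{Common neighbours when $\mathrm b(G)\ge3$}\label{sec:three}

Corollary~\ref{cor:complete} leaves two families of actions of the alternating group, and we treat these first.

\begin{lem}\label{lem:except}
Let $G=\alt{ab}$ act on $(a,b)$-partitions with $\ell:=\mathrm b(G)\ge3$. Suppose that $a=b^{\ell-1}-1$, or that $b=2$, $a=2^{\ell-1}-2$ and $\ell\ge4$. Then $G$ has the common neighbour property.
\end{lem}

\begin{proof}
Call a pair of $(a,b)$-partitions \df{balanced} if the values of its table lie in $\{\lfloor a/b\rfloor,\lceil a/b\rceil\}$. Given $P$ and $Q$, Lemma~\ref{lem:colour}~\eqref{col:1} provides an $(a,b)$-partition $R$ such that both $(P,R)$ and $(Q,R)$ are balanced. The table of a balanced pair is a constant minus a permutation matrix when $a\equiv-1\pmod b$, and is constant when $b$ divides $a$. By Remark~\ref{rem:orbit}, in our cases the balanced pairs form a single $\sym\Omega$-orbit, and it suffices to find one base of cardinality $\ell$ containing a balanced pair.

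\smallskip\noindent\textsc{Case $a=b^{\ell-1}-1$.} Let $\mu$ be the table of any base $P_1,\ldots,P_\ell$, and let $W:=\mu^{-1}(0)$. If $\mu\le1$, then $W$ is $1$-regular and hence $(P_1,P_2)$ is balanced.

Otherwise, by Remark~\ref{rem:table}, $\mu$ is rigid, it equals $2$ at a single word $z$, and it is at most $1$ elsewhere. Then $|W|=b+1$. In coordinate $i$, the symbol $z_i$ occurs in exactly two words of $W$, forming a set $E_i$, and every other symbol occurs in exactly one. Write $E_1=\{x,y\}$. Suppose that $E_1$ is disjoint from $E_i$ for all $i\ge2$. Then $(1,(x_2\,y_2),\ldots,(x_\ell\,y_\ell))$ interchanges $x$ and $y$, and fixes $z$ and the other words of $W$. This contradicts rigidity. So we may assume that $x\in E_i$ for some $i\ge2$.

As $x$ and $z$ agree in coordinates $1$ and $i$, the table of $P_1,P_i$ is obtained from the constant $b^{\ell-2}$ by subtracting $1$ at $(v_1,v_i)$ for each $v\in W\setminus\{x\}$. These $b$ words have distinct first coordinates, so $(P_1,P_i)$ is balanced.

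\smallskip\noindent\textsc{Case $b=2$ and $a=2^{\ell-1}-2$.} We use a base constructed in~\cite[Section~6]{MS}. Let $\mu$ be $2$ at $(0,\ldots,0)$, be $0$ at the five words
$$(1,0,0,0,\ldots,0),\quad(0,1,0,0,\ldots,0),\quad(0,0,1,0,\ldots,0),\quad(0,0,0,1,\ldots,1),\quad(1,\ldots,1),$$
and be $1$ elsewhere. Then $\mu$ is $a$-regular, and it is rigid because its automorphisms fix $(0,\ldots,0)$. So $\mu$ is the table of a base for $G$. The table of the first two partitions is the constant $2^{\ell-2}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:standard}$ part~$\eqref{std:2}$]
Let $k:=\mathrm b(G)-1\ge2$. By Theorem~\ref{thm:MS}~\eqref{MS:2} we have $a<b^k$, so $b^{k+1}>n\ge2^{16}$. If $a=b^k-1$, or if $b=2$ and $a=2^k-2$, then $G$ is alternating and Lemma~\ref{lem:except} applies. In every other case~\eqref{eq:hyp} holds. Given $P$ and $Q$, let $R_1,\ldots,R_k$ be as in Corollary~\ref{cor:complete}. The two resulting bases are also bases for $G$. Since $\mathrm b(G)=k+1$, each of them consists of $k+1$ distinct partitions. Hence $R_1$ is adjacent to both $P$ and $Q$.
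\end{proof}

\section{Common neighbours for the action on subsets}\label{sec:subsets}

Let $G$ be $\sym\Omega$ or $\alt\Omega$ acting on the $k$-subsets of $\Omega$, where $n\ge5$ and $1\le k<n/2$, and let $\ell:=\mathrm b(G)\ge2$. We do not need to know the value of $\ell$.

\begin{lem}\label{lem:subsets}
There is a base $A_1,\ldots,A_\ell$ for $G$ with $(3k-n)/2\le|A_1\cap A_2|\le k/2$.
\end{lem}

\begin{proof}
Given $k$-subsets $A_1,\ldots,A_\ell$, record by a word in $\{0,1\}^\ell$ which of them contain a given point. Let $\mu(x)$ be the number of points with word $x$, and let $\nu:=\sum_x\binom{\mu(x)}2$. The subgroup of $\sym\Omega$ fixing every one of the subsets is $\prod_x\sym{\mu(x)}$. So they form a base for $\sym\Omega$ if and only if $\nu=0$, and for $\alt\Omega$ if and only if $\nu\le1$. Changing the word of one point from $x$ to $y$ does not increase $\nu$ when $\mu(x)>\mu(y)$.

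Start with any base and let $i:=|A_1\cap A_2|$. The numbers of points whose words begin with $11$, $10$, $01$ and $00$ are $i$, $k-i$, $k-i$ and $n-2k+i$.

If $i>k/2$, then there are $u,v\in\{0,1\}^{\ell-2}$ with $\mu(11u)>\mu(10u)$ and $\mu(00v)>\mu(01v)$. Remove from $A_2$ a point with word $11u$ and insert a point with word $00v$. The result is a base in which $i$ has decreased by $1$.

If $i<(3k-n)/2$, then there are $u,v$ with $\mu(10u)>\mu(11u)$ and $\mu(01v)>\mu(00v)$, and the opposite exchange gives a base in which $i$ has increased by $1$. The interval $[(3k-n)/2,k/2]$ contains the integer $\lfloor k/2\rfloor$, so we reach it after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:standard}$ part~$\eqref{std:3}$]
Let $i:=|A_1\cap A_2|$ be as in Lemma~\ref{lem:subsets}. As $\sym\Omega$ permutes the bases for $G$, any two $k$-subsets meeting in $i$ points are adjacent. Let $A$ and $B$ be $k$-subsets, and set $j:=|A\cap B|$ and $h:=\max\{0,i+j-k\}$. The bounds on $i$ give
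$$0\le h\le j,\qquad0\le i-h\le k-j,\qquad0\le k-2i+h\le n-2k+j.$$
So we may choose $h$ points from $A\cap B$, then $i-h$ points from each of $A\setminus B$ and $B\setminus A$, and $k-2i+h$ points outside $A\cup B$. Together they form a $k$-subset meeting each of $A$ and $B$ in $i$ points.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Let $n\ge\max\{2^{16},b_0^2\}$ and let $G$ be primitive with socle $\alt n$. Then $G$ is $\sym n$ or $\alt n$, and a point stabilizer $H$ is maximal in $G$. If $H$ is primitive on $\{1,\ldots,n\}$, then, as $n>12$, we have $\mathrm b(G)=2$ by~\cite{BGS}, and $G$ has the common neighbour property by~\cite[Theorem~5.1]{BG}. If $H$ is intransitive, then $G$ acts on $k$-subsets for some $k<n/2$, and Theorem~\ref{thm:standard}~\eqref{std:3} applies.

Finally, if $H$ is transitive and imprimitive, then $G$ acts on $(a,b)$-partitions. When $\mathrm b(G)\ge3$, we use Theorem~\ref{thm:standard}~\eqref{std:2}. When $\mathrm b(G)=2$, Theorem~\ref{thm:MS}~\eqref{MS:1} gives $b>\sqrt n\ge b_0$, and we use Theorem~\ref{thm:standard}~\eqref{std:1}.
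\end{proof}

\end{document}
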